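\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qed}{\hfill\rule{2.3mm}{2.3mm}\medskip}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\uu}{\bar u_\ve}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Optimal error estimates for nonlinear periodic homogenization with localized defects and non-smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study Dirichlet problems on Lipschitz domains $\Omega\subset\R^N$ for semilinear elliptic systems
$$
\nabla\cdot\Big(\big(a(x/\ve)+b(x/\ve)\big)\nabla u+c(x,u)\Big)=d(x,u),
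$$
where $a$ is periodic, $b$ is a localized defect, and both are only bounded and measurable. Near a non-degenerate homogenized solution $u_0\in W^{2,p_0}$, $p_0>N$, L.~Recke constructed solutions $u_\ve$. For $b=0$ he proved $\|u_\ve-u_0\|_\infty=O(\ve^\la)$, with $\la<1/2$ for planar systems and $\la<1/N$ for scalar equations. Under the same hypotheses we obtain the optimal order $O(\ve)$. The result extends to nearly triangular systems and to rapidly decaying defects. For other defects we give explicit rates and show that the exponents are sharp.

For systems the estimate is new already in the linear case. The main tool is a boundary estimate for a product of two gradients, which needs neither symmetry nor a maximum principle. It also gives the order $O(\ve)$ in $L^2$ for non-symmetric linear systems on Lipschitz domains of any dimension, if $u_0\in W^{2,2}\cap W_0^{1,2}$.
\end{abstract}

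\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{BVP}
\nabla\cdot\Big(\big(a(x/\ve)+b(x/\ve)\big)\nabla u+c(x,u)\Big)=d(x,u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega
\end{equation}
for $u:\Omega\to\R^n$ and small $\ve>0$. The tensors $a(y)$ and $b(y)$ act on matrices $\xi\in\R^{n\times N}$ by $(a\xi)^\al_i=a^{\al\beta}_{ij}\xi^\beta_j$, with summation over repeated indices. No symmetry is required. We regard $b$ as a localized defect of the periodic medium $a$, cf.\ \cite{Blanc}, and measure it by
$$
[b]_{s,t}:=\Big(\sum_{m\in\Z^N}\|b\|^t_{L^s(Q_m)}\Big)^{1/t},\qquad Q_m:=m+(-\tfrac12,\tfrac12)^N .
$$
Our standing assumptions are:
\begin{align}
&\mbox{$\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain,}\label{Omass}\\
&\mbox{$a,b\in L^\infty(\R^N)$, $a$ is $\Z^N$-periodic, $[b]_{1,t_0}<\infty$ for some $t_0\in[1,\infty)$,}\label{aass}\\
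&\mbox{$a\xi\cdot\xi\ge a_0|\xi|^2$ and $(a+b)\xi\cdot\xi\ge a_0|\xi|^2$ a.e., for all $\xi$, with $a_0>0$,}\label{mon}\\
&\mbox{$c(x,\cdot)$, $d(x,\cdot)$ and $u\in\R^n\mapsto(c(\cdot,u),d(\cdot,u))\in L^\infty(\Omega)$ are $C^1$.}\label{cass}
\end{align}
Every bounded $b\in L^r(\R^N)$ with $r<\infty$ satisfies the condition on $b$ in \eqref{aass}.

For $\xi\in\R^{n\times N}$ let $v\xi=(v^{\al\beta}_j\xi^\beta_j)\in W^{1,2}_{\rm loc}(\R^N;\R^n)$ be the periodic solution with mean zero of the cell problem $\nabla\cdot(a(\xi+\nabla(v\xi)))=0$. Put
$$
P\xi:=\xi+\nabla(v\xi),\qquad \hat a:=\int_{Q_0}a(y)P(y)\,dy .
$$
The tensor $\hat a$ is coercive. The homogenized problem and its linearization at $u_0$ read
\begin{align}
\nabla\cdot\big(\hat a\nabla u+c(x,u)\big)&=d(x,u)\ \mbox{ in }\Omega,& u&=0\ \mbox{ on }\partial\Omega,\label{hom}\\
\nabla\cdot\big(\hat a\nabla u+\partial_uc(x,u_0)u\big)&=\partial_ud(x,u_0)u\ \mbox{ in }\Omega,& u&=0\ \mbox{ on }\partial\Omega.\label{lin}
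\end{align}
Weak solutions of \eqref{BVP} and \eqref{hom} are sought in $W_0^{1,2}\cap L^\infty$, those of \eqref{lin} in $W_0^{1,2}$. We omit target spaces from the notation, denote the norm of $L^p(\Omega)$ by $\|\cdot\|_p$, and write
$$
f^\ve(x):=f(x/\ve),\qquad A_\ve:=a^\ve+b^\ve .
$$
Elements of $W_0^{1,2}(\Omega)$ are extended by zero unless we say otherwise. The letter $C$ stands for positive constants independent of $\ve$.

To treat equations and systems together we use a condition of Morrey type:
\begin{equation}\label{M}
\left.\begin{array}{l}
\mbox{There are $\mu\in(0,1)$ and $C$ such that}\\[1mm]
\qquad\|\nabla w\|_{L^2(B_r(x))}\le C(r/R)^{N/2-1+\mu}\|\nabla w\|_{L^2(B_R(x))}\\[1mm]
\mbox{whenever $\ve\in(0,1]$, $A\in\{a^\ve,A_\ve\}$, $x\in\Omega$, $0<r\le R$,}\\
\mbox{$w\in W^{1,2}_0(\Omega)$ and $\nabla\cdot(A\nabla w)=0$ in $\Omega\cap B_R(x)$.}
\end{array}\right\}
\end{equation}
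By Lemma \ref{Mlemma}, \emph{condition \eqref{M} holds automatically if $N=2$, if $n=1$, and if the system is close to triangular.}

Finally, let $Q_m^*:=m+(-1,1)^N$. We call $s\in(1,\infty]$ \emph{admissible} if $1/s+1/q_1+1/q_2\le1$ for some $q_1\in[2,\infty]$ and $q_2\in[2,\infty)$ such that $P\in L^{q_1}(Q_0)$ and, uniformly in $m\in\Z^N$,
\begin{equation}\label{q2}
\|\nabla z\|_{L^{q_2}(Q_m)}\le C\|\nabla z\|_{L^2(Q_m^*)}\quad\mbox{if }\nabla\cdot((a+b)^T\nabla z)=0\mbox{ in }Q^*_m .
\end{equation}
Obviously $s=\infty$ is admissible. By Meyers' theorem (Theorem \ref{meyers}) all large finite $s$ are admissible as well.

Here is our main result.

\begin{theorem}\label{main}
Assume \eqref{Omass}--\eqref{cass} and \eqref{M}. Let $u_0$ be a weak solution of \eqref{hom} for which \eqref{lin} has only the zero solution.

(i) There are $\ve_0,\delta>0$ such that, for $\ve\in(0,\ve_0]$, problem \eqref{BVP} has a unique weak solution $u_\ve$ with $\|u_\ve-u_0\|_\infty\le\delta$. It converges uniformly to $u_0$ as $\ve\to0$.

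(ii) Let $u_0\in W^{2,p_0}(\Omega)$ with $p_0>N$, and let $[b]_{s,t}<\infty$ for an admissible $s$ and some $t\in[1,\infty)$. Then, as $\ve\to0$,
\begin{equation}\label{rate}
\|u_\ve-u_0\|_\infty=O(\om_t(\ve)),\qquad
\om_t(\ve):=\begin{cases}\ve&\mbox{if }t<N,\\ \ve|\ln\ve|^{1-1/N}&\mbox{if }t=N,\\ \ve^{N/t}&\mbox{if }t>N.\end{cases}
\end{equation}
In particular $\|u_\ve-u_0\|_\infty=O(\ve)$ if $b=0$, if $b$ has compact support, or if $|b(y)|\le C(1+|y|)^{-\gamma}$ with $\gamma>1$.

(iii) Let $u_0\in C^1(\Omega)$, and suppose that $y\mapsto a(y)\nabla u_0(x_0)$ is not divergence free for some $x_0\in\Omega$. Then $\|u_\ve-u_0\|_\infty\ge\ve/C$ for small $\ve$.
\end{theorem}

The method also gives a linear result for which \eqref{M} is not needed.

\begin{theorem}\label{linear}
Assume \eqref{Omass}--\eqref{mon} with $b=0$. Let $u_0\in W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega)$, and let $w_\ve\in W_0^{1,2}(\Omega)$ solve $\nabla\cdot(a^\ve\nabla w_\ve)=\nabla\cdot(\hat a\nabla u_0)$. Then
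$$
\|w_\ve-u_0\|_2\le C\ve\|u_0\|_{W^{2,2}(\Omega)},
$$
where $C$ depends only on $a$ and $\Omega$.
\end{theorem}

The third theorem shows the limits of Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $\Omega=B_1(0)$. In each of the following cases there are data satisfying \eqref{Omass}--\eqref{cass}, with $c=0$, $d=d(x)$ and $u_0\in C_c^\infty(\Omega)$, which have the stated properties for all small $\ve$.

(i) Let $n=1$ and $a=I$. If $N/t<\la<1$, one can have $[b]_{\infty,t}<\infty$ and $\|u_\ve-u_0\|_\infty\ge\ve^\la/C$. If $0<\la<1-1/N$, one can have $[b]_{\infty,N}<\infty$ and $\|u_\ve-u_0\|_\infty\ge\ve|\ln\ve|^\la/C$.

(ii) Let $N=2$, $n=1$ and $0<2/\Lambda<\la<1$. One can have symmetric $a$ and $a+b$ with eigenvalues in $[1/\Lambda,\Lambda]$, $b\in L^1(\R^2)$, and $\|u_\ve-u_0\|_\infty\ge\ve^\la/C$.

(iii) Let $n=N\ge3$ and $b=0$. It can happen that \eqref{BVP} has no solution in $W_0^{1,2}\cap L^\infty$.
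\end{theorem}

\begin{remark}\rm
Our starting point is the paper \cite{III} of Recke, which continues his work \cite{II} with Nefedov. Theorems 1.1 and 1.2 of \cite{III} deal with the case $N=2$, $b\in L^1\cap L^\infty$ and with the case $n=1$, $b$ compactly supported. For $u_0\in W^{2,p_0}$ the error bounds compare as follows.
\begin{center}
\begin{tabular}{l|l|l}
case & \cite{III} & Theorem \ref{main}\\ \hline
$N=2$, $b=0$ & $\ve^\la$, all $\la<1/2$ & $\ve$\\
$n=1$, $b=0$ & $\ve^\la$, all $\la<1/N$ & $\ve$\\
$N=2$ or $n=1$, ${\rm supp}\,b$ compact & $\ve^\la$, some $\la>0$ & $\ve$\\
$N=2$, $b\in L^1$ & $\ve^\la$, some $\la>0$ & $\om_s(\ve)$, $s<\infty$ admissible
\end{tabular}
\end{center}
The first two lines answer the two questions about rates asked in the introduction of \cite{III}. Theorem \ref{sharp}(iii) confirms the guess made there about general systems with $N>2$.

For $N=2$ and for triangular systems, assertion (i) of Theorem \ref{main} is contained in Recke's later paper \cite{H}, which covers H-convergent coefficients but gives no rate. We include its short proof because we need the estimate \eqref{equiv}. For $N=1$ see \cite{ODE}.
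\end{remark}

\begin{remark}\rm
For linear problems without defect, Kenig, Lin and Shen \cite[Section 3.1]{KLS} proved $L^\infty$-estimates of order $\ve$. If $n=1$ they allow measurable coefficients and Lipschitz domains, so that special case of Theorem \ref{main}(ii) is not new. If $n>1$ they need H\"older continuous coefficients and $C^{1,\eta}$-domains, in order to use the maximum principle of Avellaneda and Lin \cite{AL}.

The estimate of Theorem \ref{linear} is due to Suslina \cite{Su} for smooth domains. For Lipschitz domains and \emph{symmetric} systems it is due to Shen \cite{Shen1,Shen}, even in $L^{2N/(N-1)}$ and with nonzero boundary data. His proof uses the $L^2$-theory of boundary value problems on Lipschitz domains, which can fail without symmetry, see \cite{VV}.
\end{remark}

\begin{remark}\label{remLr}\rm
If $b\in L^r\cap L^\infty$ and $s<\infty$ is admissible, then \eqref{rate} holds with $t=\max\{r,s\}$. If $P$ is bounded, for example if $a$ is H\"older continuous, then some $s<2$ is admissible and the rate is $\om_r(\ve)$. The exponent $\min\{1,N/r\}$ was found by Blanc, Josien and Le Bris \cite{BJL}, for linear equations with H\"older continuous $a$ and $b$, smooth domains, $N\ge3$ and $r\ne N$.

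For rough $a$ that exponent is no longer valid. Let $N=2$, $n=1$, $b\in L^1$, and let $a$ and $a+b$ be symmetric with eigenvalues in $[1/\Lambda,\Lambda]$. By Astala's theorem, see \cite{AIM,LN}, any $q_1=q_2\in[2,2\Lambda/(\Lambda-1))$ can be used, so every $s>\Lambda$ is admissible. Hence the error is $O(\ve)$ if $\Lambda<2$, and it is $O(\ve^\la)$ for all $\la<2/\Lambda$ if $\Lambda\ge2$. By Theorem \ref{sharp}(ii) the exponent $2/\Lambda$ cannot be increased. In particular, the unspecified exponent in \cite[Theorem 1.1(ii)]{III} cannot be chosen independently of the coefficients.
\end{remark}

\begin{remark}\rm
The difficulty in Theorems \ref{main}(ii) and \ref{linear} is the boundary layer. By duality one has to integrate $|\nabla u_0||\nabla z|$ over a boundary strip of width $\ve$, where $z$ solves an adjoint problem. Instead of estimating $\nabla z$ alone, we estimate the product. Where $\nabla u_0$ is large compared with its oscillation, the boundary is almost flat, because it lies in the zero set of $u_0$. There $u_0$ can serve as a boundary profile for $z$. Elsewhere $\nabla u_0$ is controlled by $\nabla^2u_0$. This argument needs the homogeneous Dirichlet condition, and we make no claim for other boundary conditions.
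\end{remark}

Section \ref{secabs} reduces the nonlinear problem to a linear one, and Section \ref{seci} applies this reduction to \eqref{BVP}. Section \ref{secbd} contains the product estimate. Sections \ref{secii}--\ref{secsharp} complete the proofs of the three theorems.

\section{An abstract result on existence and local uniqueness}\label{secabs}

The following statement is a standard consequence of collective compactness in the sense of Anselone \cite{An}. It replaces the implicit function theorems of \cite{III,H}. The element $K_\ve F(u_0)$ appears as an approximate solution in \cite{H}.

\begin{theorem}\label{ift}
Let $X,Y$ be Banach spaces, $F\in C^1(X;Y)$, $K_\ve\in\mathcal L(Y;X)$ for $\ve\in[0,1]$, and $u_0=K_0F(u_0)$. Assume that $I-K_0F'(u_0)$ is injective and that
\begin{align}
&\{K_\ve y:\ \ve\in(0,1],\ \|y\|\le1\}\mbox{ is relatively compact in }X,\label{comp}\\
&K_\ve y\to K_0y\mbox{ as $\ve\to0$, for each }y\in Y.\label{strong}
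\end{align}
Then there are $\ve_0,\delta>0$ such that, for $\ve\in(0,\ve_0]$, the equation $u=K_\ve F(u)$ has a unique solution $u_\ve$ with $\|u_\ve-u_0\|\le\delta$. With $e_\ve:=\|K_\ve F(u_0)-u_0\|$ we have $e_\ve\to0$ and $e_\ve/C\le\|u_\ve-u_0\|\le Ce_\ve$.
\end{theorem}
{\bf Proof }
By \eqref{comp} the $K_\ve$ are uniformly bounded, and by \eqref{strong} we have $e_\ve\to0$. Put $M_\ve:=I-K_\ve F'(u_0)$. Suppose that $\ve_l\to0$, $\|u_l\|=1$ and $M_{\ve_l}u_l\to0$. By \eqref{comp} a subsequence of $u_l$ converges to a unit vector $u$, and \eqref{strong} gives $M_0u=0$, which is impossible. So the $M_\ve$ are uniformly bounded below for small $\ve$. By the Fredholm alternative they have uniformly bounded inverses.

The map $G_\ve(u):=u-M_\ve^{-1}(u-K_\ve F(u))$ has the derivative $M_\ve^{-1}K_\ve(F'(u)-F'(u_0))$. Its norm is at most $1/2$ on a ball $\|u-u_0\|\le\delta$ which does not depend on $\ve$ and on which $F'$ is bounded. Also $\|G_\ve(u_0)-u_0\|\le Ce_\ve$. Hence $G_\ve$ is a contraction of this ball for small $\ve$, and its fixed point satisfies $\|u_\ve-u_0\|\le2Ce_\ve$. Conversely,
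$e_\ve\le\|K_\ve(F(u_0)-F(u_\ve))\|+\|u_\ve-u_0\|\le C\|u_\ve-u_0\|$.
\qed

\section{Proof of Theorem \ref{main}(i)}\label{seci}

\subsection{Regularity for linear elliptic systems}

Assumption \eqref{Omass} provides $r_0\in(0,1]$ and $L>0$ with the following property. For each $x\in\partial\Omega$, in suitable Cartesian coordinates with origin $x$,
\begin{equation}\label{graph}
\Omega\cap B_{r_0}=\{y\in B_{r_0}:\ y_N>\gamma(y')\},\qquad\gamma(0)=0,\quad{\rm Lip}\,\gamma\le L .
\end{equation}
Let $\tau(x):={\rm dist}(x,\partial\Omega)$, let $\Omega_r:=\{x\in\R^N:\tau(x)<r\}$, and let $\sigma$ be the surface measure on $\partial\Omega$. For all $x$ and $0<r\le R$ we have
$$
\sigma(B_r(x))\le Cr^{N-1},\qquad|\Omega_r\cap B_R(x)|\le CrR^{N-1}.
$$
For $x\in\partial\Omega$ we also have $\sigma(B_r(x))\ge r^{N-1}/C$ if $r\le r_0$, and $|B_r(x)\setminus\Omega|\ge r^N/C$ for all $r$. The last property gives Poincar\'e's inequality
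\begin{equation}\label{poin}
\|w\|_{L^2(B_r(x))}\le Cr\|\nabla w\|_{L^2(B_r(x))}\quad\mbox{for }w\in W_0^{1,2}(\Omega),\ \tau(x)\le r/2 .
\end{equation}

In this subsection $A$ is any bounded, measurable and uniformly coercive tensor. Constants depend on $A$ only through its bound and its coercivity constant. Right-hand sides are extended by zero. If $w\in W_0^{1,2}(\Omega)$ and $-\nabla\cdot(A\nabla w)=g$ in $\Omega\cap B_r(x)$, then Caccioppoli's inequality holds:
\begin{equation}\label{cacc}
\|\nabla w\|_{L^2(B_{r/2}(x))}\le C\big(r^{-1}\|w\|_{L^2(B_r(x))}+r\|g\|_{L^2(B_r(x))}\big).
\end{equation}
We use the classical higher integrability results, see \cite{Me}, \cite{G} and \cite[Chapter V]{Gia}. A prime denotes the conjugate exponent.

\begin{theorem}\label{meyers}
There is $p_1>2$ such that the following holds for $w\in W_0^{1,2}(\Omega)$.

(a) If $p\in[p_1',p_1]$, $f\in L^2\cap L^p$ and $\nabla\cdot(A\nabla w)=\nabla\cdot f$ in $\Omega$, then $\|\nabla w\|_p\le C\|f\|_p$.

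(b) If $\nabla\cdot(A\nabla w)=0$ in $\Omega\cap B_{2r}(x)$, then
$$\|\nabla w\|_{L^{p_1}(B_r(x))}\le Cr^{N/p_1-N/2}\|\nabla w\|_{L^2(B_{2r}(x))}.$$
The same estimate holds for every $W^{1,2}$-solution in a full ball $B_{2r}(x)$.
\end{theorem}

In particular $P\in L^{p_1}(Q_0)$. We take $p_1$ so close to $2$ that $W^{1,2}\subset L^{p_1}$ and $L^2\subset W^{-1,p_1}$. Then (a) yields
\begin{equation}\label{meyers2}
\|\nabla w\|_{p_1}\le C\|\nabla\cdot(A\nabla w)\|_2\quad\mbox{for }w\in W_0^{1,2}(\Omega).
\end{equation}
We also need Campanato's iteration lemma \cite[Chapter III, Lemma 2.1]{Gia}.

\begin{lemma}\label{iter}
For $0<\om'<\om$ and $C_1>0$ there are $\eta,C>0$ with the following property. If $\Phi\ge0$ is nondecreasing, $C_2\ge0$, and $\Phi(r)\le C_1((r/R)^\om+\eta)\Phi(R)+C_2R^{\om'}$ for $0<r\le R\le R_0$, then $\Phi(r)\le C((r/R_0)^{\om'}\Phi(R_0)+C_2r^{\om'})$ for $r\le R_0$.
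\end{lemma}

Suppose that $A$ satisfies the decay estimate in \eqref{M} with the exponent $\om$ in place of $N/2-1+\mu$. Let $w\in W_0^{1,2}(\Omega)$ solve $\nabla\cdot(A\nabla w)=\nabla\cdot f$ in $\Omega\cap B_R(x)$. Subtracting the solution of this equation in $W_0^{1,2}(\Omega\cap B_R(x))$, we get for $r\le R$
\begin{equation}\label{split}
\|\nabla w\|_{L^2(B_r(x))}\le C(r/R)^\om\|\nabla w\|_{L^2(B_R(x))}+C\|f\|_{L^2(B_R(x))}.
\end{equation}

\begin{lemma}\label{Mlemma}
Condition \eqref{M} holds if $N=2$ or $n=1$. It also holds if the entries $a^{\al\beta}_{ij}$ and $b^{\al\beta}_{ij}$ with $\al>\beta$ are small enough in $L^\infty$, depending on $\Omega$, $n$, $a_0$ and a bound for $a$ and $b$.
\end{lemma}
{\bf Proof }
For $N=2$, Theorem \ref{meyers}(b) and H\"older's inequality give \eqref{M} with $\mu=1-2/p_1$. For $n=1$, \eqref{M} is the De Giorgi--Nash estimate up to the boundary \cite[Chapter 8]{GT}, written for gradients by means of the inequalities of Caccioppoli and Poincar\'e.

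Let $\om$ be the exponent for $n=1$, and fix $\om'\in(N/2-1,\om)$. Suppose that $A^{\al\beta}=0$ for $\al>\beta$ and that $\nabla\cdot(A\nabla w)=0$ in $\Omega\cap B_{R_0}(x)$. Then $w^\al$ solves a scalar equation with $|f|\le C\sum_{\beta>\al}|\nabla w^\beta|$. By \eqref{split} and Lemma \ref{iter} we obtain, successively for $\al=n,\ldots,1$,
$$\|\nabla w^\al\|_{L^2(B_r(x))}\le C(r/R_0)^{\om'}\|\nabla w\|_{L^2(B_{R_0}(x))}.$$
If $A$ is only close to its triangular part $\tilde A$, apply \eqref{split} to $\tilde A$ and $f=(\tilde A-A)\nabla w$. Then use Lemma \ref{iter} with an exponent between $N/2-1$ and $\om'$.
\qed

\subsection{The discrepancy of two-scale expansions}

Let $h^{\al\beta}_{kij}:=\partial_kg^{\al\beta}_{ij}-\partial_ig^{\al\beta}_{kj}$ be the flux correctors, where $g$ is the periodic solution of $\Delta g=aP-\hat a$ with mean zero. They belong to $W^{1,2}_{\rm loc}$ and satisfy
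$$
h^{\al\beta}_{kij}=-h^{\al\beta}_{ikj},\qquad\partial_kh^{\al\beta}_{kij}=(aP-\hat a)^{\al\beta}_{ij},
$$
see \cite[Remark 2.1]{KLS}. Put $H:=1+|v|+|h|$. The next computation is standard, cf.\ \cite[Chapter 3]{Shen}.

\begin{lemma}\label{disc}
Let $\OO\subset\R^N$ be bounded and open, let $\psi,z\in W^{1,2}(\OO;\R^n)$ and $\Psi\in C_c^\infty(\OO;\R^{n\times N})$, and put $\bar\psi:=\psi+\ve v^\ve\Psi$. Then
$$
\Big|\int_\OO(A_\ve\nabla\bar\psi-\hat a\nabla\psi)\cdot\nabla z\Big|
\le C\int_\OO\big(|\nabla\psi-\Psi|+\ve H^\ve|\nabla\Psi|+|b^\ve||P^\ve||\Psi|\big)|\nabla z| .
$$
\end{lemma}
{\bf Proof }
We have
$$
A_\ve\nabla\bar\psi-\hat a\nabla\psi=(A_\ve-\hat a)(\nabla\psi-\Psi)+\ve A_\ve(v^\ve\nabla\Psi)+b^\ve P^\ve\Psi+(aP-\hat a)^\ve\Psi .
$$
The $i$-th column of the last term is $\ve\partial_k(h^\ve_{kij}\Psi_j)-\ve h^\ve_{kij}\partial_k\Psi_j$. By skew-symmetry the first part is a divergence free $L^2$-field with compact support. So it is orthogonal to $\nabla z$.
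\qed

For $r\ge\ve$, a ball of radius $r$ meets at most $C(r/\ve)^N$ cubes $\ve Q_m$. By \eqref{aass} and H\"older's inequality, the mean of $|b^\ve|$ over it is therefore at most $C(\ve/r)^{N/t_0}$. Since $b$ is bounded and $P\in L^{p_1}(Q_0)$, there is $\la_0\in(0,1]$ with
\begin{equation}\label{small}
\big\|\ve r^{-1}H^\ve+|b^\ve||P^\ve|\big\|_{L^2(B_r(x))}\le Cr^{N/2}(\ve/r)^{\la_0}\quad\mbox{for }x\in\R^N,\ r\ge\ve .
\end{equation}

\subsection{Abstract setting and verification of \eqref{comp} and \eqref{strong}}

Take $X:=L^\infty(\Omega;\R^n)$, $Y:=L^\infty(\Omega;\R^{n\times N}\times\R^n)$ and $F(u):=(c(\cdot,u),d(\cdot,u))$. By \eqref{cass} the map $F$ is $C^1$. Let $K_\ve(f,g)$ be the solution $w\in W_0^{1,2}(\Omega)$ of $\nabla\cdot(A_\ve\nabla w+f)=g$, and define $K_0$ in the same way with $\hat a$.

Let $\|(f,g)\|_Y\le1$ and $\ve\in(0,1]$. Integration in $x_1$ shows that $g$ is the divergence of a bounded field. Hence \eqref{M}, \eqref{split} and Lemma \ref{iter} give $\|\nabla w\|_{L^2(B_r(x))}\le Cr^{N/2-1+\mu/2}$ for $x\in\Omega$ and $r\le1$. By Morrey's Dirichlet growth theorem, $w$ is bounded in $C^{0,\mu/2}(\overline\Omega)$, uniformly in $\ve$. This proves \eqref{comp}.

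Now let $y\in Y$, $\psi:=K_0y$ and $\Psi\in C_c^\infty(\Omega)$. For $z\in W_0^{1,2}(\Omega)$ the integral on the left in Lemma \ref{disc} equals $\int A_\ve\nabla(\bar\psi-K_\ve y)\cdot\nabla z$. We choose $z=\bar\psi-K_\ve y$ and use \eqref{small}. This gives
$$\limsup_{\ve\to0}\|K_\ve y-\psi\|_2\le C\|\nabla\psi-\Psi\|_2 .$$
Since $\Psi$ is arbitrary, $K_\ve y\to K_0y$ in $L^2$. Together with \eqref{comp} this yields $K_0\in\mathcal L(Y;X)$ and \eqref{strong}.

The weak solutions of \eqref{BVP} are exactly the solutions of $u=K_\ve F(u)$ in $X$. The kernel of $I-K_0F'(u_0)$ consists of solutions of \eqref{lin}. So Theorem \ref{ift} proves Theorem \ref{main}(i), together with
\begin{equation}\label{equiv}
C^{-1}\|w_\ve-u_0\|_\infty\le\|u_\ve-u_0\|_\infty\le C\|w_\ve-u_0\|_\infty .
\end{equation}
Here $w_\ve=K_\ve F(u_0)$ is the solution of the linear problem
\begin{equation}\label{wdef}
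w_\ve\in W_0^{1,2}(\Omega),\qquad\nabla\cdot(A_\ve\nabla w_\ve)=\nabla\cdot(\hat a\nabla u_0).
\end{equation}

\section{A boundary estimate for products of gradients}\label{secbd}

In this section only \eqref{Omass}--\eqref{mon} are assumed. We write
$$
\av{f}_{x,r}:=r^{-N/2}\|f\|_{L^2(B_r(x))},
$$
and we drop the center $x$ when it is fixed. Note that $\av f_r\le(R/r)^{N/2}\av f_R$ for $r\le R$.

\begin{theorem}\label{prod}
Let $x\in\partial\Omega$ and $\ve\le\ell\le R\le r_0$. Let $\phi\in W^{2,2}(\R^N)$ with $\phi|_\Omega\in W_0^{1,2}(\Omega)$. Let $g\in L^2(\Omega;\R^n)$, and let $z\in W_0^{1,2}(\Omega;\R^n)$ solve $-\nabla\cdot(A_\ve^T\nabla z)=g$ in $\Omega\cap B_R(x)$. Then
\begin{equation}\label{prodest}
\av{\nabla\phi}_\ell\av{\nabla z}_\ell\le C\av{\nabla\phi}_R\av{\nabla z}_R
+C\int_\ell^R\Big(\av{\nabla^2\phi}_r\av{\nabla z}_r+\av{\nabla\phi}_r\av g_r\Big)dr,
\end{equation}
where $C$ depends only on $a$, $b$ and $\Omega$.
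\end{theorem}

Summing over components, we may suppose that $\phi$ is scalar. We follow the scheme of excess decay at large scales developed in \cite{AL,ASm,ASh,Shen1}. In those papers boundary gradient bounds come from the smoothness of the domain. Here the affine comparison functions are replaced by multiples of $\phi_\Omega:=1_\Omega\phi$, and the iterated quantity is weighted by the size of $\nabla\phi$.

\subsection{Approximation by homogenized solutions}

Put $\kappa:=1/(4+4L)$.

\begin{lemma}\label{approx}
There is $\la_1>0$ such that for each $r\in[\ve,R]$ one can find $z_0\in W_0^{1,2}(\Omega)$ with $\nabla\cdot(\hat a^T\nabla z_0)=0$ in $\Omega\cap B_{\kappa r}$ and
$$
\av{z-z_0}_r\le C(\ve/r)^{\la_1}\av z_r+Cr^2\av g_r .
$$
\end{lemma}
{\bf Proof }
In the coordinates \eqref{graph} let
$$\OO:=\{y:\ |y'|<\kappa r,\ 0<y_N-\gamma(y')<(1+L)\kappa r\}.$$
Then $\Omega\cap B_{\kappa r}\subset\OO\subset\Omega\cap B_{r/2}$. Define $z_0\in z+W_0^{1,2}(\OO)$ by $\nabla\cdot(\hat a^T\nabla z_0)=0$ in $\OO$. A dilation replaces $\ve$ by $\ve/r$, and \eqref{small} is uniform in the center. So we may assume $r=1$.

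Take $f\in L^2(\OO)$ of norm one, and let $\psi\in W_0^{1,2}(\OO)$ solve $-\nabla\cdot(\hat a\nabla\psi)=f$. The set $\OO$ is the image of a fixed cylinder under a bi-Lipschitz map with constants depending only on $L$. We apply \eqref{meyers2} on that cylinder, decreasing $p_1$ if necessary, and get $\|\nabla\psi\|_{L^{p_1}(\OO)}\le C$.

Let $\varrho\in(0,1/2]$. By interior regularity, the $L^2$-norm of $\nabla^2\psi$ on the part of $\OO$ where ${\rm dist}(\cdot,\partial\OO)>\varrho/2$ is at most $C/\varrho$. Choose $\eta\in C_c^\infty(\OO;[0,1])$ with $|\nabla\eta|\le C/\varrho$, which vanishes where this distance is below $\varrho$ and equals one where it exceeds $2\varrho$. Let $\Psi$ be $\eta$ times the mollification of $\nabla\psi$ with radius $\varrho^2$. Then
$$
\|\nabla\psi-\Psi\|_{L^2(\OO)}\le C\varrho^{1/2-1/p_1}+C\varrho,\qquad|\Psi|+|\nabla\Psi|\le C\varrho^{-N-2}.
$$
Testing the equation for $z$ with $\bar\psi=\psi+\ve v^\ve\Psi$, we find
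$$
\int_\OO f\cdot(z-z_0)=\int_\OO\hat a\nabla\psi\cdot\nabla z=\int_\OO g\cdot\bar\psi-\int_\OO(A_\ve\nabla\bar\psi-\hat a\nabla\psi)\cdot\nabla z .
$$
By Lemma \ref{disc} and \eqref{small} the right-hand side is at most
$$
C\big(1+\ve^{\la_0}\varrho^{-N-2}\big)\|g\|_{L^2(\OO)}+C\big(\varrho^{1/2-1/p_1}+\ve^{\la_0}\varrho^{-N-2}\big)\|\nabla z\|_{L^2(\OO)} .
$$
It remains to choose $\varrho=\frac12\ve^{\la_0/(2N+4)}$ and to use \eqref{cacc}.
\qed

\subsection{Flatness of the boundary}

Let $U(r)$ be the modulus of the mean of $\nabla\phi$ over $B_r$, and let $D(r):=r\av{\nabla^2\phi}_r$. Poincar\'e's inequality on balls and \eqref{poin} give, for any $\theta\in(0,1)$,
\begin{equation}\label{UD}
\begin{array}{c}
U(r)\le C\av{\nabla\phi}_r,\qquad r^{-1}\av{\phi_\Omega}_r+\av{\nabla\phi}_r\le C(U(r)+D(r)),\\[1mm]
|U(\theta r)-U(r)|\le C_\theta D(r).
\end{array}
\end{equation}

\begin{lemma}\label{flat}
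There are $\theta\in(0,\kappa)$, $\delta_0\in(0,1)$ and $C_0\ge1$, depending only on $\hat a$ and $\Omega$, with the following property. Let $r\le r_0$ and $D(r)<\delta_0U(r)$, and let $w\in W_0^{1,2}(\Omega)$ solve $\nabla\cdot(\hat a^T\nabla w)=0$ in $\Omega\cap B_{\kappa r}$. Then there is $\zeta\in\R^n$ with
$$
rU(r)|\zeta|\le C_0\av w_r,\qquad\av{w-\phi_\Omega\zeta}_{\theta r}\le\frac\theta4\av w_r .
$$
\end{lemma}
{\bf Proof }
Let $\nu$ be a unit vector. Suppose that $w_*\in W^{1,2}(B_{\kappa/2}(0))$ has $L^2$-norm at most one, vanishes for $\nu\cdot y<0$, and solves $\nabla\cdot(\hat a^T\nabla w_*)=0$ for $\nu\cdot y>0$. The $C^2$-estimate for systems with constant coefficients at a flat boundary yields $\zeta_*\in\R^n$ with
\begin{equation}\label{half}
|\zeta_*|\le C_0,\qquad|w_*(y)-(\nu\cdot y)_+\zeta_*|\le C_0|y|^2\quad\mbox{for }|y|<\kappa/4 .
\end{equation}
Here $C_0\ge1$ is independent of $\nu$ and $w_*$. Fix $\theta<\kappa/4$ with $C_0|B_1|^{1/2}\theta<1/4$.

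Suppose that no $\delta_0$ works. We translate and dilate, and multiply $\phi$ and $w$ by constants. This gives counterexamples $\Omega^l,\phi_l,w_l$ with $x=0$, $r=1$, $U_l(1)=\av{w_l}_1=1$ and $D_l(1)\to0$.

Along a subsequence, the coordinate frames in \eqref{graph} converge and the graph functions converge locally uniformly. They define a Lipschitz epigraph $\Omega^*$ with $0\in\partial\Omega^*$. By \eqref{UD} and $|\Omega^l\cap B_1|\ge1/C$, the $\phi_l$ are bounded in $W^{2,2}(B_1)$. So we may assume that they converge in $W^{1,2}(B_1)$ to an affine function $\phi_*$ with $|\nabla\phi_*|=1$.

The functions $1_{\Omega^l}\phi_l$ are bounded in $W^{1,2}(B_1)$ and converge in $L^2(B_1)$ to $1_{\Omega^*}\phi_*$. Hence $1_{\Omega^*}\phi_*\in W^{1,2}(B_1)$, which forces $\phi_*=0$ on $\partial\Omega^*\cap B_1$. Thus $\partial\Omega^*\cap B_1$ lies in a hyperplane through $0$. Both $\Omega^*$ and its exterior meet $B_1$. Therefore, for some unit vector $\nu$,
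$$\Omega^*\cap B_1=\{y\in B_1:\nu\cdot y>0\},\qquad\phi_*(y)=\pm\nu\cdot y .$$

By \eqref{cacc} we may assume that $w_l\to w_*$ weakly in $W^{1,2}(B_{\kappa/2})$ and strongly in $L^2(B_{\kappa/2})$. The limit has the properties leading to \eqref{half}. With $\zeta:=\pm\zeta_*$ we obtain
$$
\lim_{l\to\infty}\av{w_l-1_{\Omega^l}\phi_l\zeta}_\theta\le C_0|B_1|^{1/2}\theta^2<\theta/4 .
$$
So the conclusion holds for large $l$, a contradiction.
\qed

\subsection{Proof of Theorem \ref{prod}}

Call a radius $r$ \emph{flat} if $D(r)<\delta_0U(r)$. By \eqref{UD} we can decrease $\delta_0$ so that $U(\theta r)\le2U(r)$ for flat $r$. Define
$$
Z(r):=r^{-1}\av z_r,\qquad G(r):=r\av g_r,\qquad E(r,\xi):=r^{-1}\av{z-\phi_\Omega\xi}_r,
$$
$$
W(r):=\inf_{\xi\in\R^n}\big(U(r)|\xi|+4C_0E(r,\xi)\big),\qquad\Pi(r):=U(r)W(r).
$$
An omitted argument is always $r$. The choice $\xi=0$ shows that
\begin{equation}\label{WZ}
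W(r)+W(\theta r)\le CZ .
\end{equation}
If $r$ is flat, \eqref{UD} gives $Z\le E(r,\xi)+CU|\xi|$ for all $\xi$, so $Z\le CW$. Otherwise $U\le D/\delta_0$. In both cases
\begin{equation}\label{UZ}
UZ\le C(\Pi+DZ).
\end{equation}
We claim that
\begin{equation}\label{step}
\Pi(\theta r)\le\big(1+C(\ve/r)^{\la_1}\big)\Pi(r)+C(DZ+UG)\quad\mbox{for }\ve\le r\le R .
\end{equation}

If $r$ is not flat, then $\Pi(\theta r)\le C(U+D)Z\le CDZ$ by \eqref{UD} and \eqref{WZ}. So \eqref{step} holds.

Let $r$ be flat. Then $U>0$, so the infimum defining $W(r)$ is attained at some $\xi$. Put
$$\mathcal R:=|\xi|D+(\ve/r)^{\la_1}Z+G .$$
Let $w_1\in W_0^{1,2}(\Omega\cap B_{\kappa r})$ solve $\nabla\cdot(\hat a^T\nabla w_1)=\nabla\cdot(\hat a^T\nabla(\phi\xi))$. The right-hand side is bounded pointwise by $C|\xi||\nabla^2\phi|$, so $\av{w_1}_r\le Cr|\xi|D$. With $z_0$ from Lemma \ref{approx}, the function $w:=z_0-\phi_\Omega\xi+w_1$ satisfies the hypothesis of Lemma \ref{flat}, and
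$$\av{z-\phi_\Omega\xi-w}_r\le Cr\mathcal R .$$
Hence $\av w_r\le r(E(r,\xi)+C\mathcal R)$, and Lemma \ref{flat} provides $\zeta$ with
$$
U|\zeta|\le C_0E(r,\xi)+C\mathcal R,\qquad E(\theta r,\xi+\zeta)\le\tfrac14E(r,\xi)+C\mathcal R .
$$
It follows that
\begin{align*}
W(\theta r)&\le(U+CD)|\xi|+2U|\zeta|+4C_0E(\theta r,\xi+\zeta)\\
&\le U|\xi|+3C_0E(r,\xi)+C\mathcal R\le W(r)+C\mathcal R .
\end{align*}
By \eqref{UD} and \eqref{WZ} this gives
$$\Pi(\theta r)\le(U+CD)W(\theta r)\le\Pi(r)+CU\mathcal R+CDZ .$$
Since $U|\xi|\le W\le CZ$, we have $U\mathcal R\le CDZ+(\ve/r)^{\la_1}UZ+UG$. Now \eqref{UZ} yields \eqref{step}.

If $R<4\ell$, then \eqref{prodest} is trivial. Otherwise put $\varrho_k:=\theta^kR/2$, and let $k_*$ be the last index with $\varrho_k\ge2\ell$. The sum of $(\ve/\varrho_k)^{\la_1}$ over $k\le k_*$ is bounded by a constant. So iteration of \eqref{step} gives
$$
\Pi(\varrho_{k_*})\le C\,\Pi(R/2)+C\sum_{k<k_*}(DZ+UG)(\varrho_k).
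$$
For $r=\varrho_{k_*}\in[2\ell,2\ell/\theta)$ we infer from \eqref{cacc}, \eqref{UD} and \eqref{UZ} that
$$
\av{\nabla\phi}_\ell\av{\nabla z}_\ell\le C\av{\nabla\phi}_r(Z+G)\le C\big(\Pi+DZ+\av{\nabla\phi}_rG\big).
$$
Let $J$ be the integrand in \eqref{prodest}. By \eqref{poin} we have $Z(r)\le C\av{\nabla z}_r$ for all $r$. Consequently $\Pi(R/2)\le C\av{\nabla\phi}_R\av{\nabla z}_R$ and
$$
DZ+UG+\av{\nabla\phi}_rG\le CrJ(r)\le C\int_r^{2r}J .
$$
The intervals $[\varrho_k,2\varrho_k]$ with $k\le k_*$ are disjoint and lie in $[\ell,R]$. This proves \eqref{prodest}.
\qed

\section{Proof of Theorem \ref{main}(ii)}\label{secii}

By \eqref{equiv} it is enough to estimate $w_\ve-u_0$.

\subsection{Construction of approximate solutions}\label{constr}

This subsection uses only \eqref{Omass}--\eqref{mon}, \eqref{wdef} and $u_0\in W^{2,2}\cap W_0^{1,2}$. We extend $u_0$ to a compactly supported function on $\R^N$ by an operator which is bounded in $W^{2,2}$ and in $W^{2,p_0}$. We may assume $p_0<\infty$.

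Let $S_\ve$ be the mollification with radius $\ve$, and let $\EE_r$ denote the $r$-neighbourhood of a set $\EE$. Jensen's inequality and Fubini's theorem give
\begin{equation}\label{moll}
\|f-S_\ve f\|_{L^p(\R^N)}\le\ve\|\nabla f\|_{L^p(\R^N)},\qquad\|H^\ve S_\ve f\|_{L^2(\EE)}\le C\|f\|_{L^2(\EE_\ve)} .
\end{equation}
Put $\ell:=4\sqrt N\ve$ and assume $4\ell\le r_0$. Choose $\eta_\ve\in C_c^\infty(\Omega;[0,1])$ with $\eta_\ve=0$ on $\Omega_\ell$, $\eta_\ve=1$ on $\Omega\setminus\Omega_{2\ell}$ and $|\nabla\eta_\ve|\le C/\ve$. Define
$$
\Psi_\ve:=\eta_\ve S_\ve\nabla u_0,\qquad\uu:=u_0+\ve v^\ve\Psi_\ve\quad\mbox{in }\Omega .
$$
For $z\in W_0^{1,2}(\Omega)$, Lemma \ref{disc} and \eqref{wdef} yield
\begin{equation}\label{three}
\Big|\int_\Omega A_\ve\nabla(\uu-w_\ve)\cdot\nabla z\Big|\le C(I_1+I_2+I_3),
\end{equation}
where
\begin{gather*}
I_1:=\int_\Omega\big(|\nabla u_0-S_\ve\nabla u_0|+\ve H^\ve|S_\ve\nabla^2u_0|\big)|\nabla z|,\\
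I_2:=\int_{\Omega_{2\ell}}H^\ve|S_\ve\nabla u_0||\nabla z|,\qquad I_3:=\int_\Omega|b^\ve||P^\ve||\Psi_\ve||\nabla z| .
\end{gather*}

Two inequalities connect $I_2$ with Theorem \ref{prod}. Every ball of radius $3\ell$ centered in $\Omega_{2\ell}$ has $\sigma$-measure at least $\ell^{N-1}/C$. So Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{moll} give, for $\EE\subset\Omega_{2\ell}$,
\begin{equation}\label{layer}
\int_\EE H^\ve|S_\ve\nabla u_0||\nabla z|\le C\ve\int_{\partial\Omega\cap\EE_{3\ell}}\av{\nabla u_0}_{y,4\ell}\av{\nabla z}_{y,4\ell}\,d\sigma(y).
\end{equation}
In the same way, the upper bound for $\sigma$ gives, for $\Sigma\subset\partial\Omega$,
\begin{equation}\label{fub}
\int_\Sigma\av{f_1}_{y,r}\av{f_2}_{y,r}\,d\sigma(y)\le\frac Cr\|f_1\|_{L^2(\Sigma_r)}\|f_2\|_{L^2(\Sigma_r)} .
\end{equation}

\subsection{Correctors and Green functions}

From now on we use \eqref{M}. Fix $\ve_1$ so small that $\Omega$ contains a ball of radius $10\sqrt N\ve_1$. Apply \eqref{M} with $A=a^{\ve_1}$ to $x\mapsto\xi x+\ve_1v^{\ve_1}(x)\xi$, multiplied by a cut-off function which equals one on the concentric ball of half that radius. By periodicity we get
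\begin{equation}\label{Pmor}
\|P\|_{L^2(B_r(y))}\le Cr^{N/2-1+\mu}\quad\mbox{for all $y$ and all $r$ in a bounded interval.}
\end{equation}
Hence $v$ is H\"older continuous. As in \cite[Remark 2.1]{KLS}, the bound
$$|h(y)|\le C+C\int_{B_1(y)}|y-y'|^{1-N}|P(y')|\,dy'$$
and \eqref{Pmor} show that $h$ is bounded. So $H\in L^\infty$. Since $\nabla u_0\in L^\infty$, we conclude that
\begin{equation}\label{uubar}
\|\Psi_\ve\|_\infty\le C,\qquad\|\uu-u_0\|_\infty\le C\ve .
\end{equation}

Fix $x\in\Omega$, a unit vector $e\in\R^n$ and $0<\rho\le\min\{\ve,\tau(x)/2\}$. Let $z\in W_0^{1,2}(\Omega)$ be the averaged Green function in the sense of \cite{GW,HK}, that is,
$$
-\nabla\cdot(A_\ve^T\nabla z)=|B_\rho|^{-1}1_{B_\rho(x)}\,e .
$$
The left-hand side of \eqref{three} is then the modulus of the mean of $e\cdot(\uu-w_\ve)$ over $B_\rho(x)$. All constants below are independent of $x$, $e$ and $\rho$. Put
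$$T_R:=B_{2R}(x)\setminus B_R(x),\qquad T_R^*:=T_{R/2}\cup T_R\cup T_{2R}.$$

\begin{lemma}\label{green}
For all $R>0$ we have $\|\nabla z\|_{L^2(T^*_R)}\le CR^{1-N/2}\min\{1,(\tau(x)/R)^\mu\}$.
\end{lemma}
{\bf Proof }
It suffices to treat $T_R$. Let $f\in L^2(\Omega)$ have norm one and vanish outside $T_R$. Let $w\in W_0^{1,2}(\Omega)$ solve $\nabla\cdot(A_\ve\nabla w)=\nabla\cdot f$, and let $\bar w_r$ be its mean over $B_r(x)$. Then $\int f\cdot\nabla z=e\cdot\bar w_\rho$, so we have to estimate $\bar w_\rho$.

We have $\|\nabla w\|_2\le C$. Hence \eqref{M} gives
$$
r^{1-N/2}\|\nabla w\|_{L^2(B_r(x))}\le CR^{1-N/2}(r/R)^\mu\quad\mbox{for }r\le R .
$$
By Poincar\'e's inequality and summation over dyadic radii, $|\bar w_\rho-\bar w_r|$ obeys the same bound for $\rho\le r\le R$.

If $R\ge2\tau(x)$, take $r=2\tau(x)$. By \eqref{poin}, $|\bar w_r|$ obeys this bound too, and we are done. If $R<2\tau(x)$, take $r=\max\{\rho,R\}$, so that $|\bar w_\rho-\bar w_r|\le CR^{1-N/2}$. Let $q:=p_1'<2\le N$. Sobolev's inequality and Theorem \ref{meyers}(a) yield
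$$
|\bar w_r|\le Cr^{1-N/q}\|\nabla w\|_q\le CR^{1-N/q}\|f\|_q\le CR^{1-N/2}.
$$
\qed

\subsection{Estimation of the interior and boundary terms}

Lemma \ref{green} and H\"older's inequality give $\|\nabla z\|_{L^{p_0'}(T_R)}\le CR^{1-N/p_0}$. Summing over dyadic $R\le{\rm diam}\,\Omega$, we get $\|\nabla z\|_{p_0'}\le C$. By \eqref{moll} it follows that
\begin{equation}\label{I1}
I_1\le C\ve .
\end{equation}

Let $c_0:=\min\{1/4,r_0/{\rm diam}\,\Omega\}$, $\ell_1:=(3+4/c_0)\ell$ and $B:=B_{\ell_1}(x)$. By \eqref{Pmor} and Lemma \ref{green}, the contribution of $B$ to $I_2+I_3$ is at most
\begin{equation}\label{near}
C\int_B(1+|P^\ve|)|\nabla z|\le C\sum_{R=2^{-k}\ell_1,\,k\ge1}\ve^{N/2}(R/\ve)^{N/2-1+\mu}R^{1-N/2}\le C\ve .
\end{equation}

For the rest of $I_2$ we use \eqref{layer} with $\EE=\Omega_{2\ell}\setminus B$. For $y\in\partial\Omega\cap\EE_{3\ell}$ put $R(y):=c_0|y-x|$. Then $4\ell\le R(y)\le r_0$, and $B_{R(y)}(y)$ does not meet $B_\rho(x)$. So Theorem \ref{prod} applies at $y$ with $\phi=u_0$ and $g=0$:
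$$
\av{\nabla u_0}_{y,4\ell}\av{\nabla z}_{y,4\ell}\le C\av{\nabla z}_{y,R(y)}+C\int_0^{R(y)}\av{\nabla^2u_0}_{y,r}\av{\nabla z}_{y,r}\,dr .
$$
The boundary is covered by the annuli $T_R$ with $R=2^k\tau(x)\le{\rm diam}\,\Omega$, $k\ge0$. For $y\in T_R$ we have $c_0R\le R(y)\le R/2$ and $B_{R/2}(y)\subset T_R^*$. We integrate the right-hand side over $\partial\Omega\cap T_R$. By Lemma \ref{green} the first term contributes at most
$$CR^{N-1}R^{-N/2}\|\nabla z\|_{L^2(T_R^*)}\le C2^{-k\mu}.$$
By \eqref{fub} and H\"older's inequality the second term contributes at most
\begin{align*}
C\int_0^{R/2}\|\nabla^2u_0\|_{L^2(\Omega_r\cap T_R^*)}\|\nabla z\|_{L^2(T_R^*)}\frac{dr}r
&\le CR^{1-N/2}\int_0^R(rR^{N-1})^{1/2-1/p_0}\frac{dr}r\\
&\le CR^{1-N/p_0}.
\end{align*}
The sums of both bounds over $k$ are bounded uniformly in $x$. Together with \eqref{near} this proves
\begin{equation}\label{I2}
I_2\le C\ve .
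\end{equation}

\subsection{Estimation of the defect term}

We may assume $t\ge p_1'$, because $[b]_{s,t}$ decreases in $t$ and $p_1'<N$. For $R=2^{k+2}\ell$, $k\ge0$, let $\mathcal M_k$ be the set of all $m$ such that $\ve m\in T_R$ and $\ve Q_m$ meets ${\rm supp}\,\Psi_\ve\setminus B$. These cubes cover ${\rm supp}\,\Psi_\ve\setminus B$ up to a null set. The set $\mathcal M_k$ has at most $C(R/\ve)^N$ elements, and it is empty unless $2^k\le C/\ve$.

For $m\in\mathcal M_k$ the cube $\ve Q_m^*$ lies in $\Omega$ and in $T:=B_{3R}(x)\setminus B_{3R/4}(x)$. Moreover $z$ solves the homogeneous system in $\Omega\cap T_R^*$. Put
$$b_m:=\|b\|_{L^s(Q_m)},\qquad z_m:=\ve^{-N/2}\|\nabla z\|_{L^2(\ve Q_m^*)}.$$
Since $s$ is admissible, H\"older's inequality and \eqref{q2} give
$$
\int_{\ve Q_m}|b^\ve||P^\ve||\nabla z|\le C\ve^Nb_mz_m .
$$
Cover $T$ by a bounded number of balls of radius $R/8$ centered in $T$. Theorem \ref{meyers}(b) and Lemma \ref{green} show that
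$$
\sum_{m\in\mathcal M_k}z_m^{p_1}\le C\ve^{-N}\int_T|\nabla z|^{p_1}\le C(R/\ve)^NR^{(1-N)p_1}.
$$
As $t'\le p_1$, it follows that $\big(\sum_{\mathcal M_k}z_m^{t'}\big)^{1/t'}\le C(R/\ve)^{N/t'}R^{1-N}$. Therefore
$$
\ve^N\sum_{m\in\mathcal M_k}b_mz_m\le C\ve\,2^{k(1-N/t)}\Big(\sum_{m\in\mathcal M_k}b_m^t\Big)^{1/t}.
$$
The sets $\mathcal M_k$ are disjoint. We sum over $k$, use H\"older's inequality and add \eqref{near}:
\begin{equation}\label{I3}
I_3\le C\ve+C\ve\,[b]_{s,t}\Big(\sum_{1\le2^k\le C/\ve}2^{k(1-N/t)t'}\Big)^{1/t'}\le C\om_t(\ve).
\end{equation}

Now insert \eqref{I1}, \eqref{I2} and \eqref{I3} into \eqref{three} and let $\rho\to0$. Since $x$ and $e$ are arbitrary, we obtain $\|\uu-w_\ve\|_\infty\le C\om_t(\ve)$. With \eqref{uubar} and \eqref{equiv} this is \eqref{rate}. The last assertion of Theorem \ref{main}(ii) is the case $s=\infty$, $\max\{1,N/\gamma\}<t<N$.
\qed

\section{Proof of Theorem \ref{main}(iii)}

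The points $x_0$ with the assumed property form an open set, so we can take $x_0\ne0$. If the assertion fails, then by \eqref{equiv} there is a sequence $\ve\to0$ along which $\|w_\ve-u_0\|_\infty=o(\ve)$. Choose $m_\ve\in\Z^N$ with $\ve m_\ve\to x_0$, and put
$$
\psi_\ve(y):=\ve^{-1}(w_\ve-u_0)(\ve m_\ve+\ve y),\qquad\xi_\ve(y):=\nabla u_0(\ve m_\ve+\ve y).
$$
Locally uniformly, $\psi_\ve\to0$ and $\xi_\ve\to\nabla u_0(x_0)$. By \eqref{wdef}, on any fixed ball and for small $\ve$,
$$
\nabla\cdot\big((a+b(m_\ve+\cdot))(\nabla\psi_\ve+\xi_\ve)-\hat a\xi_\ve\big)=0 .
$$
Caccioppoli's inequality bounds $\nabla\psi_\ve$ in $L^2_{\rm loc}$, so $\nabla\psi_\ve\rightharpoonup0$. Since $|m_\ve|\to\infty$, assumption \eqref{aass} gives $b(m_\ve+\cdot)\to0$ in $L^2_{\rm loc}$. In the limit we find $\nabla\cdot(a\nabla u_0(x_0))=0$, contrary to the assumption.
\qed

\section{Proof of Theorem \ref{linear}}

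Let $\|u_0\|_{W^{2,2}(\Omega)}=1$. We use Subsection \ref{constr}. If $4\ell>r_0$, the assertion follows from the energy estimate, so let $4\ell\le r_0$.

Take $g$ with $\|g\|_2=1$, and let $z\in W_0^{1,2}(\Omega)$ solve $-\nabla\cdot(A_\ve^T\nabla z)=g$. The left-hand side of \eqref{three} is then $|\int g\cdot(\uu-w_\ve)|$. We have $I_3=0$, and \eqref{moll} gives $I_1+\|\uu-u_0\|_2\le C\ve$.

By \eqref{meyers2} and Sobolev's inequality, $\nabla z$ and $\nabla u_0$ are bounded in $L^{p_1}(\R^N)$. Hence their norms in $L^2(\Omega_r)$ are at most $Cr^{1/2-1/p_1}$. We combine \eqref{layer}, Theorem \ref{prod} with $R=r_0$, and \eqref{fub}:
$$
I_2\le C\ve\Big(1+\int_0^{r_0}\big(\|\nabla z\|_{L^2(\Omega_r)}+\|\nabla u_0\|_{L^2(\Omega_r)}\big)\frac{dr}r\Big)\le C\ve .
$$
Since $g$ is arbitrary, $\|\uu-w_\ve\|_2\le C\ve$, and the theorem follows.
\qed

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

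Choose $u_0\in C_c^\infty(\Omega)$ such that, on $B_{1/2}(0)$, $u_0(x)=x_1$ if $n=1$ and $u_0(x)=x$ if $n=N$. Given $a$, put $c:=0$ and $d:=\nabla\cdot(\hat a\nabla u_0)$. Then $w_\ve$ is the only solution of \eqref{BVP} in $W_0^{1,2}(\Omega)$. Let $\tilde w_\ve$ be the corresponding solution for $b=0$. Lemma \ref{disc} with $\psi=u_0$ and $\Psi=\nabla u_0$ gives
\begin{equation}\label{corr}
\|\tilde w_\ve-u_0\|_2+\|\nabla\tilde w_\ve-P^\ve\nabla u_0\|_2\le C\ve .
\end{equation}

\begin{lemma}\label{energy}
If $n=1$, if $a$ and $b$ are symmetric, and if $b\ge0$, then
$$\|w_\ve-u_0\|_\infty\ge\frac1C\int_{B_{1/2}(0)}(bPe_1\cdot Pe_1)^\ve\,dx-C\ve .$$
\end{lemma}
{\bf Proof }
The difference $\psi:=\tilde w_\ve-w_\ve$ solves $\nabla\cdot(a^\ve\nabla\psi)=\nabla\cdot(b^\ve\nabla w_\ve)$. Testing with $\tilde w_\ve$ and with $\psi$, we get
$$
-\int d\,\psi=\int a^\ve\nabla\tilde w_\ve\cdot\nabla\psi=\int b^\ve\nabla w_\ve\cdot\nabla\tilde w_\ve=\int b^\ve\nabla w_\ve\cdot\nabla w_\ve+\int a^\ve\nabla\psi\cdot\nabla\psi .
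$$
Since $0\le b\le Ca$, the last expression is at least $C^{-1}\int b^\ve\nabla\tilde w_\ve\cdot\nabla\tilde w_\ve$. Now use \eqref{corr}.
\qed

\subsection{Slowly decaying defects}

Let $a=I$, so that $P=I$. If $N/t<\la<1$, take $b(y)=(1+|y|)^{-\la}I$. Then $[b]_{\infty,t}<\infty$, and Lemma \ref{energy} gives the first part of (i).

For $0<\la<1-1/N$ and a small constant $\eta>0$ put
$$
\vartheta(y):=\eta\,\big(\ln(2+|y|^2)\big)^\la,\qquad b\xi:=-\frac{\xi_1}{1+\partial_1\vartheta}\nabla\vartheta .
$$
Then $|b|+|\nabla\vartheta|\le C\eta(1+|y|)^{-1}(\ln(2+|y|))^{\la-1}$. So \eqref{mon} holds and $[b]_{\infty,N}<\infty$. Moreover $(I+b)(e_1+\nabla\vartheta)=e_1$.

The function $\psi_\ve:=u_0+\ve(\vartheta^\ve-\vartheta(e_1/\ve))$ vanishes on $\partial\Omega$. The field $A_\ve\nabla\psi_\ve-\nabla u_0$ vanishes on $B_{1/2}(0)$ and is uniformly $O(\ve)$ elsewhere. By \eqref{comp} we get $\|\psi_\ve-w_\ve\|_\infty\le C\ve$. Since $|\psi_\ve(0)-u_0(0)|\ge\ve|\ln\ve|^\la/C$, the second part of (i) follows.

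\subsection{Integrable defects at singularities of the correctors}

We place the radial example of Meyers \cite{Me} in each cell as a neutral inclusion, cf.\ \cite[Chapter 7]{Mi}. Let $e_r,e_\varphi$ be the polar unit vectors around the center of the cell. Define $a$ periodically by
$$
a:=\Lambda\,e_r\otimes e_r+\Lambda^{-1}e_\varphi\otimes e_\varphi\ \mbox{ on }B_{1/4}(0),\qquad a:=I\ \mbox{ on }Q_0\setminus B_{1/4}(0).
$$
Let $V(y):=y_1|4y|^{1/\Lambda-1}$ on $B_{1/4}(0)$ and $V(y):=y_1$ on the rest of $Q_0$. This $W^{1,2}$-function solves $\nabla\cdot(a\nabla V)=0$ in both parts. On the circle $|y|=1/4$ its values match, and both normal fluxes equal $y_1/|y|$. Hence $Pe_1=\nabla V$ on $Q_0$.

Put $\rho_m:=\frac14(1+|m|)^{-\la\Lambda/2}$. Let $b:=(\Lambda-\Lambda^{-1})\,e_\varphi\otimes e_\varphi$ on the discs $B_{\rho_m}(m)$, $m\in\Z^2$, and $b:=0$ elsewhere. Then $a+b=\Lambda I$ on these discs, and $b\in L^1(\R^2)$ because $\la\Lambda>2$. Further,
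$$
\int_{Q_m}bPe_1\cdot Pe_1\ge\frac1C\int_0^{\rho_m}r^{2/\Lambda-1}dr\ge\frac1C(1+|m|)^{-\la}.
$$
For small $\ve$, at least $\ve^{-2}/C$ cubes $\ve Q_m$ lie in $B_{1/2}(0)$, and they satisfy $1+|m|\le1/\ve$. So the integral in Lemma \ref{energy} is at least $\ve^\la/C$. Since $\la<1$, this proves (ii).

\subsection{Systems without bounded solutions}

Let $n=N\ge3$ and $B:=B_{1/4}(0)$. On $B$ we take De Giorgi's tensor \cite{DG},
$$
a(y)\xi:=\xi+(\Theta\cdot\xi)\Theta,\qquad\Theta:=(N-2)I+N\frac{y\otimes y}{|y|^2}.
$$
The system $\nabla\cdot(a\nabla V)=0$ has the unbounded solution $V(y):=y|4y|^{-\gamma}\in W^{1,2}(B)$, where $\gamma=\frac N2\big(1-(4(N-1)^2+1)^{-1/2}\big)>1$. On $\partial B$ we have $V=y$, and by symmetry the normal flux is $k\,y/|y|$ with a constant $k$. Testing with $V$ shows that $k>0$. Put $a:=kI$ on $Q_0\setminus B$ and extend $a$ periodically. As in the previous subsection, $P$ maps the identity matrix to $\nabla V$ on $B$.

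Let $w\in W^{1,2}(B)$ be a bounded solution of $\nabla\cdot(a\nabla w)=0$. The average $\bar w$ of $O^{-1}w(Oy)$ over all orthogonal matrices $O$ is again a bounded solution, and its trace is a multiple of $y$. By uniqueness $\bar w$ is a multiple of $V$, hence zero. Therefore
$$\int_B\nabla\cdot w=\int_B\nabla\cdot\bar w=0,\qquad\mbox{whereas}\qquad\int_B\nabla\cdot V=N|B| .$$

Let $\EE$ be the union of the balls $\ve(m+B)$ contained in $B_{1/2}(0)$, where $d=0$. If $w_\ve=\tilde w_\ve$ is bounded, then \eqref{corr} gives
$$
N|\EE|=\int_\EE{\rm tr}\,(P^\ve\nabla u_0-\nabla w_\ve)\le C\ve .
$$
This is impossible for small $\ve$, because $|\EE|\ge1/C$. Assertion (iii) is proved.
\qed

\end{document}
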